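# A direct proof of the reduction from ω-regular objectives to reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak reduced ω-regular objectives in a finite Markov decision process (MDP) to reachability, by diverting each accepting transition to a target with probability $1-\zeta$. For $\zeta$ close to 1, every strategy that is optimal for reaching the target is optimal for the original objective. We prove this in about a page, from the definitions and bounded convergence. The proof uses no structure theory of Markov chains, no rate of convergence, and no theorem on positional strategies. It treats randomized, history-dependent strategies directly.

## 1. The theorem

Let $\mathcal P$ be an MDP with finitely many states, a finite nonempty set of actions at each state, and transition probabilities $P(y\mid x,a)$. Some transitions $(x,a,y)$ are *accepting*. A run is accepting if it takes infinitely many accepting transitions.

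A *strategy* maps each finite history to a distribution over the available actions. It is *positional* if it is deterministic and depends only on the current state. All suprema over strategies below range over all strategies.

For $0<\zeta<1$, the augmented MDP $\mathcal P^\zeta$ multiplies the probability of each accepting transition by $\zeta$ and sends the missing mass to a new absorbing state $t$. Choices at $t$ are irrelevant, so we identify the strategies of $\mathcal P$ and $\mathcal P^\zeta$. For a strategy $\sigma$ and a starting state $s$, let

- $b^\sigma_s$ be the probability of an accepting run in $\mathcal P$;
- $p^\sigma_s(\zeta)$ be the probability of reaching $t$ in $\mathcal P^\zeta$.

In the application, $\mathcal P=\mathcal M\times\mathcal A$. Here $\mathcal M$ is a finite labelled MDP, and $\mathcal A$ is a Büchi automaton for the objective $\varphi$, with initial state $q_0$, completed by a rejecting sink if necessary. At a state $(m,q)$, the controller chooses an action of $\mathcal M$ and a transition of $\mathcal A$ from $q$ on the label of $m$. The step is accepting if that automaton transition is. A strategy on the product induces one on $\mathcal M$ by keeping the automaton state in memory. Starting $\mathcal M$ at $m$ corresponds to starting the product at $(m,q_0)$.

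The standing hypothesis of [1] is that $\mathcal A$ is a *suitable* limit-deterministic automaton. We need only the following part of suitability, later called being *good for MDPs* [2]:

$$
\sup_\tau b^\tau_{(m,q_0)}=\sup_\pi \Pr\nolimits^\pi_m(\varphi)\qquad\text{for every state } m \text{ of } \mathcal M. \tag{S}
$$

Here $\tau$ ranges over strategies of the product, and $\pi$ over strategies of $\mathcal M$.

**Theorem** ([1, Theorem 3]). *There is $\zeta'\in(0,1)$ such that the following hold for every $\zeta\in(\zeta',1)$, every state $s$ of $\mathcal P$, and every strategy $\sigma$ that maximizes $p^\sigma_s(\zeta)$.*

1. *The strategy $\sigma$ maximizes $b^\sigma_s$.*
2. *If $\mathcal P=\mathcal M\times\mathcal A$ satisfies (S) and $s=(m,q_0)$, then the strategy induced by $\sigma$ maximizes the probability of $\varphi$ in $\mathcal M$ from $m$.*

## 2. Previous proofs and what is new

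The proof in [1] fixes a positional strategy and classifies the bottom strongly connected components of its Markov chain. It bounds $p^\sigma_s(\zeta)-b^\sigma_s$ using the expected number of accepting transitions taken before such a component is reached. It then invokes the sufficiency of positional strategies, and makes this error smaller than the gap between the best and second-best positional values.

Bozkurt et al. [3] and Shao and Kwiatkowska [4] follow the same plan for related reward schemes. Earlier, Gimbert and Zielonka [5] proved a related transfer of positional optimality, from games with state-dependent discounting to priority mean-payoff games.

The simplest previous route I know uses the observation of Hahn et al. [6] that $p^\sigma_s(\zeta)$ is, up to scaling, a reward discounted only at accepting transitions. Voloshin, Verma and Yue [7, §4.1] sum this reward along each run, obtaining the expression in (1) below, and so bound the error without components. To obtain exact optimality by this route, one still imports the existence of optimal positional strategies and compares the finitely many positional values.

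That comparison covers positional maximizers, and it cannot be applied as it stands to all strategies. Take one state with an accepting loop and a non-accepting loop. A strategy that takes the accepting loop exactly $k$ times has $p=1-\zeta^k$ and $b=0$, so no error bound tending to zero holds uniformly over strategies. Randomization gives every value $b\in[0,1]$, so there is also no gap. A further argument is needed to reach "every strategy".

**What is new** is the proof. It uses the limit $v$ of the optimal reachability values as a potential, and shows that $v$ cannot decrease in expectation under a maximizer. This one observation replaces the error estimate, the theorem on positional strategies, the gap between strategies, and the extension to other maximizers. We need not know in advance that $v$ is the Büchi value.

Besides the identity (1), the proof borrows two classical ideas, but no results about them. One is the vanishing-discount method [8]. The other is Dubins and Savage's view of optimal strategies as "thrifty and equalizing" [9, 10].

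## 3. The proof

Let $X_0,X_1,\dots$ be the states of a run of $\mathcal P$. All expectations are taken in $\mathcal P$. Let $N_n\in\mathbb N\cup\{\infty\}$ count the accepting transitions taken from time $n$ on, and put

$$
R_n=1-\zeta^{N_n},\qquad\text{where }\zeta^\infty=0 .
$$

For a function $f$ on states, write $Pf(x,a)=\sum_y P(y\mid x,a)f(y)$.

**Step 1: the threshold.** A history with $k$ accepting transitions is $\zeta^k$ times as likely in $\mathcal P^\zeta$ as in $\mathcal P$. Summing over histories of length $n$ and letting $n\to\infty$ shows that $t$ is avoided with probability $\mathbb E^\sigma_x[\zeta^{N_0}]$. Thus

$$
p^\sigma_x(\zeta)=\mathbb E^\sigma_x[R_0]. \tag{1}
$$

Let $v_\zeta(x)=\sup_\tau p^\tau_x(\zeta)$. The payoff $R_0\in[0,1]$ is nonincreasing in $\zeta$ and equals 1 on accepting runs. Hence $v=\lim_{\zeta\uparrow1}v_\zeta$ exists, and

$$
\sup_\tau b^\tau_x\le v(x)\le v_\zeta(x). \tag{2}
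$$

A strict inequality between limits holds near the limit, and there are finitely many pairs $(x,a)$. So we can choose $\zeta'\in(0,1)$ such that, for all $\zeta\in(\zeta',1)$ and all $(x,a)$,

$$
v(x)>Pv(x,a)\quad\Longrightarrow\quad v_\zeta(x)>Pv_\zeta(x,a)+1-\zeta. \tag{3}
$$

**Step 2: under a maximizer, $v$ does not decrease in expectation.** Fix $\zeta\in(\zeta',1)$, a state $s$, and a strategy $\sigma$ maximizing $p^\sigma_s(\zeta)$. Write $\mathbb E=\mathbb E^\sigma_s$. Let $h$ be a history of positive probability that has length $n$ and ends in $x$. Then

$$
\mathbb E[R_n\mid h]=v_\zeta(x). \tag{4}
$$

Indeed, the left side is the payoff from $x$ of the continuation of $\sigma$ after $h$, so it is at most $v_\zeta(x)$. On runs extending $h$ we have $R_0=1-\zeta^k+\zeta^kR_n$, where $k$ counts the accepting transitions of $h$. If the left side were smaller than $v_\zeta(x)$, switching to a better continuation after $h$ would therefore increase $\mathbb E[R_0]$, contradicting maximality.

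Equation (4) remains true if we also condition on any action $a$ that $\sigma$ plays at $h$ with positive probability. This is because these conditional payoffs are each at most $v_\zeta(x)$, and they average to $v_\zeta(x)$.

Since $N_n\le N_{n+1}+1$, we have $R_n\le R_{n+1}+1-\zeta$. Applying (4) also to the one-step extensions of $h$ gives

$$
v_\zeta(x)=\mathbb E[R_n\mid h,a]\le \mathbb E[R_{n+1}\mid h,a]+1-\zeta=Pv_\zeta(x,a)+1-\zeta .
$$

By (3), $v(x)\le Pv(x,a)$. Averaging over $h$ and $a$ gives $\mathbb E[v(X_n)]\le\mathbb E[v(X_{n+1})]$.

**Step 3: let time tend to infinity.** On an accepting run, $R_n=1$ for all $n$. On any other run, $R_n=0$ for all large $n$. So (2), Step 2, (4) and bounded convergence give

$$
\sup_\tau b^\tau_s\;\le\; v(s)\;\le\;\mathbb E[v(X_n)]\;\le\;\mathbb E[v_\zeta(X_n)]\;=\;\mathbb E[R_n]\;\xrightarrow[n\to\infty]{}\;b^\sigma_s .
$$

This proves part 1.

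For part 2, an accepting run of the product projects to a run of $\mathcal M$ that satisfies $\varphi$. The induced strategy therefore satisfies $\varphi$ with probability at least $b^\sigma_s$. By part 1 and (S), this is the optimal probability. ∎

## 4. Remarks

**The almost-sure case.** By (1), $p^\sigma_s(\zeta)=1$ if and only if $b^\sigma_s=1$. Hence, if $\sup_\tau b^\tau_s=1$, every $\zeta\in(0,1)$ works at $s$. This recovers the remark that follows the theorem in [1].

**Positional optimality as a consequence.** The theorem does not assert that a maximizer exists, and the proof does not need it. It is classical that reachability in a finite MDP has a positional strategy that is optimal from every state [11, §10.6]. Applying the theorem to that strategy gives an optimal positional strategy for the Büchi objective. Step 3 then also shows that $v$ is the Büchi value.

## Appendix: the automata used in [1] satisfy (S)

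The proof above is complete, since (S) is a hypothesis of the theorem. For its particular automata, [1, Theorem 2] imports suitability from [12]. We verify (S) for these automata directly, so that this import is not needed either.

The idea of postponing the automaton's guess comes from [12, 13, 14]. We implement it with Lévy's zero–one law: if $H_n$ is the history up to time $n$ and $E$ is a measurable set of runs, then $\Pr(E\mid H_n)\to\mathbf 1_E$ almost surely [15, §14.3].

**The construction** ([12], as presented in [2]). Start from a nondeterministic Büchi automaton. For a set $U$ of its states and a letter $c$, let $\Delta(U,c)$ be the set of $c$-successors of $U$. Let $\Gamma(U,c)$ consist of those reached by an accepting transition. The automaton $\mathcal A$ starts in the set of initial states and has two kinds of states besides the rejecting sink.

- From a set $U$, it moves on $c$ to $\Delta(U,c)$, or *jumps* to any pair $(V,\emptyset)$ with $\emptyset\ne V\subseteq\Delta(U,c)$.
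- From a pair $(V,W)$ with $W\subsetneq V$, it computes $V'=\Delta(V,c)$ and $W'=\Delta(W,c)\cup\Gamma(V,c)$. If $V'=\emptyset$, it moves to the sink. If $W'=V'\neq\emptyset$, it *resets* to $(V',\emptyset)$. Otherwise it moves to $(V',W')$.

The accepting transitions are the resets. Write $L(V,W)$ for the language accepted from $(V,W)$.

**Proposition.** *If $\varphi$ is the language of $\mathcal A$, then (S) holds for every $\mathcal M$.*

*Proof.* We first show that $L(V,W)\subseteq L(V,\emptyset)$. On a given word, the runs from these two states have the same first components. Suppose the former resets infinitely often and the latter only finitely often. Consider a reset of the former that comes after all resets of the latter. Just after it, the former's second component is empty, hence contained in the latter's. The update preserves this inclusion. So the former's next reset is also a reset of the latter, a contradiction.

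The inequality $\le$ in (S) holds by projection. For $\ge$, fix a strategy $\pi$ of $\mathcal M$, a state $m$, and $\varepsilon\in(0,1)$. Write $\Pr=\Pr^\pi_m$. Let $w_0w_1\dots$ be the labels of the run of $\mathcal M$, and let $U_n$ be the set reached by reading $w_0\dots w_n$ without jumping. This set is determined by $H_n$.

In the product, follow $\pi$, and jump at the first time $n$ at which some nonempty $V\subseteq U_n$ satisfies

$$
\Pr\big(w_{n+1}w_{n+2}\dots\in L(V,\emptyset)\;\big|\;H_n\big)>1-\varepsilon .
$$

Jump to $(V,\emptyset)$ for the first such $V$ in a fixed order. If $J$ is the event that a jump occurs, this strategy accepts with probability at least $(1-\varepsilon)\Pr(J)$. It therefore suffices to show that $\Pr(J)\ge\Pr(\varphi)$.

The event $\varphi$ is the countable union, over $k$ and $V\neq\emptyset$, of the events

$$
E_{k,V}=\{V\subseteq U_k\ \text{ and }\ w_{k+1}w_{k+2}\dots\in L(V,\emptyset)\}.
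$$

By Lévy's law, almost every run in $E_{k,V}$ has a time $n\ge k$ with $\Pr(E_{k,V}\mid H_n)>1-\varepsilon$. Reading $w_{k+1}\dots w_n$ from $(V,\emptyset)$ leads to a pair $(V',W')$ with $\emptyset\neq V'\subseteq U_n$. Given this history, $E_{k,V}$ says that the remaining word lies in $L(V',W')$, which is contained in $L(V',\emptyset)$. So the strategy jumps at time $n$ at the latest. Hence $\Pr(J)\ge\Pr(\varphi)$. ∎
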